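\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}

\begin{document}

\title[$A_p$ Estimates Beyond the Dini Condition]{Sharp Weak and Strong Type $A_p$ Estimates for Maximal Truncations Beyond the Dini Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an $L^2$-bounded singular integral whose kernel has the usual size, is H\"older continuous in the integral sense, and has an arbitrary pointwise modulus of continuity $\omega$, possibly $\omega\equiv1$. For every $1<p<\infty$ we prove weak and strong type $A_p$ bounds for the maximal truncations of $T$. In dimensions $d\ge2$ they are optimal up to constant factors, for every $\omega$. The bounds known for Dini kernels persist well beyond the Dini condition, and we characterize the moduli for which they do. With no pointwise continuity, the sharp strong type exponent is $1+\frac1{p(p-1)}$. For homogeneous kernels with no integral smoothness, we characterize the moduli giving the linear weak type bound for $1<p<2$, and lower the known strong type exponent for every $p\ne2$.
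\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Overview and Introduction}

We study how much smoothness a kernel needs for the maximal truncations $T_\natural$ of a singular integral to obey the sharp $A_p$ estimates. For H\"older continuous kernels, Hyt\"onen, Lacey, Martikainen, Orponen, Reguera, Sawyer and Uriarte-Tuero \cite{source} proved that
\begin{align}
\|T_\natural f\|_{L^{p,\infty}(w)}&\lesssim \|w\|_{A_p}\|f\|_{L^p(w)},\label{e.oldweak}\\
\|T_\natural f\|_{L^{p}(w)}&\lesssim \|w\|_{A_p}^{\max\{1,1/(p-1)\}}\|f\|_{L^p(w)}.\label{e.oldstrong}
\end{align}
We go further in two directions. First, we ask for H\"older continuity only in an integral sense, and find the exact factor by which these estimates must then be corrected. Second, for homogeneous kernels we prove estimates that need no integral smoothness.

Here are the definitions. For a weight $w$ on $\mathbb R^d$ put $\sigma=w^{1-p'}$ and $\|w\|_{A_p}=\sup_Q\av w_Q\av\sigma_Q^{p-1}$, where $\av h_Q=h(Q)/|Q|$ is the average of $h$ on the cube $Q$.

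\begin{definition}
A \emph{modulus} is a nondecreasing function $\omega:(0,1]\to(0,1]$ with $\omega(1)=1$ and $\omega(t)/t$ nonincreasing. We allow $\omega\equiv1$, and write $\omega_k=\omega(2^{-k})\ge 2^{-k}$. For $0<\delta\le1$, the class $\mathcal K(\omega,\delta)$ consists of the operators $T$ of norm at most $C_T$ on $L^2(\mathbb R^d)$ that are represented, off the support of the argument, by a kernel satisfying
\begin{gather}
|K(x,y)|\le \frac{C_T}{|x-y|^{d}},\qquad
D(x,x',y)\le \frac{C_T}{|x-y|^d}\,\omega\Big(\frac{|x-x'|}{|x-y|}\Big),\label{e.point}\\
\int_{R\le|x-y|\le 2R}D(x,x',y)\,dy\le C_T\Big(\frac{|x-x'|}{R}\Big)^{\delta}.\label{e.int}
\end{gather}
Here $D(x,x',y)=|K(x,y)-K(x',y)|+|K(y,x)-K(y,x')|$. We require \eqref{e.point} for $|x-x'|\le|x-y|/2$, and \eqref{e.int} for $|x-x'|\le R/2$. The maximal truncation is
\[
T_\natural f(x)=\sup_{0<r<R}\Big|\int_{r<|x-y|<R}K(x,y)f(y)\,dy\Big|.
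\]
\end{definition}

The operators of \cite{source} correspond to $\omega(t)=t^\delta$. Other examples are the homogeneous operators $T_\Omega$, with convolution kernel $\Omega(z/|z|)|z|^{-d}$, where $d\ge2$ and $\Omega$ is bounded with mean zero on the sphere. For these, \eqref{e.point} says that $\Omega$ has modulus of continuity $O(\omega)$, and \eqref{e.int} says that $\Omega$ is H\"older continuous in $L^1$.

The answer involves the tower $\mathsf t_0=1$, $\mathsf t_{i+1}=2^{\mathsf t_i}$, and the intervals $I_i=[\mathsf t_i,\mathsf t_{i+1})$. For $1\le n\le\infty$ set
\[
\Gamma_q(n)=\Big(\sum_{i\ge0}\ \max_{k\in I_i\cap\mathbb N,\ k\le n}k\,\omega_k^q\Big)^{1/q},
\]
an empty maximum being zero. Note that $\Gamma_q(n)\ge1/2$. Implied constants depend only on $d,p,\delta$.

\begin{theorem}\label{t.main}
Let $T\in\mathcal K(\omega,\delta)$, $1<p<\infty$ and $w\in A_p$. With $A=\|w\|_{A_p}$ and $n=A^{\min\{1,1/(p-1)\}}$,
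\begin{align}
\|T_\natural f\|_{L^{p,\infty}(w)}&\lesssim C_T\,\Gamma_p(n)\,A\,\|f\|_{L^p(w)},\label{e.weak}\\
\|T_\natural f\|_{L^{p}(w)}&\lesssim C_T\,\Gamma_{\max\{p,p'\}}(n)\,A^{\max\{1,1/(p-1)\}}\|f\|_{L^p(w)}.\label{e.strong}
\end{align}
\end{theorem}

\begin{theorem}\label{t.sharp}
Let $d\ge2$ and $0<\delta<1$. For every modulus $\omega$, every $1<p<\infty$ and every $A\ge1$, there are $T=T_\Omega\in\mathcal K(\omega,\delta)$ with $C_T\lesssim1$, and a weight with $\|w\|_{A_p}\lesssim A$, such that
\[
\|T\|_{L^p(w)\to L^{p,\infty}(w)}\gtrsim\Gamma_p(n)A .
\]
The estimate \eqref{e.strong} is attained in the same sense.
\end{theorem}

As $|T_\Omega f|\le (T_\Omega)_\natural f$, these two theorems and the uniform boundedness principle give the following.

\begin{corollary}
Let $d\ge2$, $0<\delta<1$ and $1<p<\infty$.
\begin{enumerate}
\item Every $T\in\mathcal K(\omega,\delta)$ satisfies \eqref{e.oldweak}, with a constant depending on $T$, if and only if $\Gamma_p(\infty)<\infty$. For \eqref{e.oldstrong} the condition is $\Gamma_{\max\{p,p'\}}(\infty)<\infty$.
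\item If $\omega\equiv1$, the best power of $\|w\|_{A_p}$ is $1+\frac1{p(p-1)}$ for the strong type, and $1+\frac1p\min\{1,\frac1{p-1}\}$ for the weak type.
\end{enumerate}
\end{corollary}

Since $k\omega_k^q\le2\sum_{k/2\le j\le k}\omega_j^q$, we have $\Gamma_q(\infty)<\infty$ as soon as $\int_0^1\omega(t)^q\,dt/t<\infty$. So in $\mathcal K(\omega,\delta)$ the linear $A_2$ bound holds under the \emph{square} Dini condition. For $\omega(t)=(\log (e/t))^{-1/2}$ it barely fails: the exact $A_2$ bound is $A\sqrt{\log^*A}$, where $\log^*A=\#\{i:\mathsf t_i\le A\}$.

Our second main result does without \eqref{e.int}.

\begin{theorem}\label{t.rough}
Let $d\ge2$, let $T=T_\Omega$, and let $A$ and $n$ be as in Theorem~\ref{t.main}.
\begin{enumerate}
\item If $1<p<2$ and the kernel satisfies \eqref{e.point}, then
\[
\|T_\natural f\|_{L^{p,\infty}(w)}\lesssim C_T\,\Gamma_p(\infty)\,A\,\|f\|_{L^p(w)}.
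\]
\item If $p\ne2$, then with no smoothness assumed,
\[
\|T_\natural f\|_{L^p(w)}\lesssim\|\Omega\|_\infty\,n^{1/2}A^{\max\{1,1/(p-1)\}}\|f\|_{L^p(w)}.
\]
\end{enumerate}
\end{theorem}

By Theorem~\ref{t.sharp}, the constant $\Gamma_p(\infty)$ in (1) is optimal. The exponent in (2) is $\frac1{p-1}+\frac12$ for $p<2$ and $1+\frac1{2(p-1)}$ for $p>2$. We do not know that it is optimal: our lower bound for the exponent is $1+\frac1{p(p-1)}$.

Let us place these results among earlier ones. The paper \cite{source} followed Hyt\"onen's $A_2$ theorem \cite{Hyt}. Its estimates were refined to mixed $A_p$--$A_\infty$ bounds in \cite{HL}, and extended to kernels with $\sum_k\omega_k<\infty$ by Lacey \cite{Lac}; see also \cite{HRT}. Both improvements are included in ours; see Theorem~\ref{t.mixed} and \S\ref{s.dini}. For $T_\Omega$ with bounded $\Omega$, the $A_2$ exponent $2$ was obtained in \cite{HRT,CCDO}, and in \cite{DHL,Wu} for maximal truncations. Honz\'ik \cite{Hon} showed that the exponent is at least $3/2$.

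The closest work is the recent paper of Honz\'ik and Lerner \cite{HonLer}. They prove that $3/2$ is the correct $A_2$ exponent for $T_\Omega$ and its maximal truncation, which is the case $p=2$ left out of Theorem~\ref{t.rough}(2). (They report an independent proof for $T_\Omega$ by K.~Li.) They also prove the linear $A_2$ bound for $T_\Omega$ when $\sum_kk^{-1/2}\omega_k<\infty$. This condition is more restrictive than $\Gamma_2(\infty)<\infty$, but they do not need \eqref{e.int}. For $p\neq2$, the best exponents for $T_\Omega$ that we know of are $\frac32\max\{1,\frac1{p-1}\}$, by extrapolation from \cite{HonLer}, and $p'$, from \cite{LPRR}. The exponent in Theorem~\ref{t.rough}(2) is smaller than both.

We turn to the strategy. As in \cite{HRT}, the kernel is split into pieces that oscillate at relative scales between $2^{-N}$ and $2^{-2N}$, for $N=1,2,4,\dots$. Such a piece escapes ordinary sparse domination only where \emph{both} functions in the bilinear form concentrate, their averages growing exponentially in $N$ within $2N$ generations. The sets where this happens are studied in \S\ref{s.conc}, and in \S\ref{s.red} we dominate $T_\natural$ by a positive form built from them. A related comparison, of stopping steps with dyadic generations, is central to \cite{HonLer}.

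In \S\ref{s.test} we give testing conditions for positive forms, and in \S\ref{s.verify} we verify them. The tower enters because a concentration of order $N$ raises averages so much that the same mass can next matter only at an exponentially larger order. The examples in \S\ref{s.ex} show that this effect is real. Theorem~\ref{t.rough} is proved in \S\ref{s.var}.

\section{Concentration Sets}\label{s.conc}

Fix $0<\epsilon<1$, to be chosen depending on $d$ and $\delta$. \emph{The letter $N$ always ranges over $1,2,4,\dots$.} The dyadic subcubes of a cube $R$ are those obtained from it by repeated bisection. Sums over $Q\subset R$ run over these, and $M_R$ is the associated maximal function. Let $h\ge0$ be locally integrable.

\begin{definition}
For $u>0$, let $E_Q^{N,u}$ be the union of the dyadic subcubes $P$ of $Q$ with
\[
\ell(P)=4^{-N}\ell(Q),\qquad \av h_P>2^{\epsilon u+4}\av h_Q .
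\]
Put $h_Q^{N,u}=h(E_Q^{N,u})/|Q|$ and $h_Q^N=h_Q^{N,N}$.
\end{definition}

Clearly $h_Q^{N,u}\le\av h_Q$ and $|E_Q^{N,u}|\le2^{-\epsilon u}|Q|$. We start with a Carleson estimate.

\begin{lemma}\label{l.carl}
For $s\ge1$ we have $\sum_{Q\subset R}|Q|\sup_Nh_Q^{N,N/s}\lesssim s\int_RM_Rh$.
\end{lemma}

\begin{proof}
For $y\in R$, let $R=Q_0\supset Q_1\supset\cdots$ be the dyadic subcubes containing $y$. Let $U(y)$ be the total number of upcrossings of all the intervals $[2^l,2^{l+1}]$, $l\in\mathbb Z$, by the sequence $\av h_{Q_k}$. Let $V_{l,m}$ be the union of the cubes at which the $m$th upcrossing of $[2^l,2^{l+1}]$ is completed. These cubes are disjoint, with averages between $2^{l+1}$ and $2^{l+1+d}$. As in Dubins' inequality, $|V_{l,m+1}|\le\frac12|V_{l,m}|$, because $V_{l,m+1}$ is covered by disjoint subcubes of $V_{l,m}$ with average at most $2^l$. Hence
\[
\int_RhU=\sum_{l,m}h(V_{l,m})\lesssim\sum_l2^l|\{M_Rh\ge2^{l+1}\}|\lesssim\int_RM_Rh .
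\]
If $y\in E_{Q_k}^{N,N/s}$, at least $\epsilon N/s$ upcrossings are completed at times in $(k,k+2N]$. Take the least $k$ for which this membership holds with some $N$, discard the indices in $[k,k+2N)$, and repeat. It follows that there are at most $2sU(y)/\epsilon$ such $k$. Now integrate against $h$.
\end{proof}

\begin{definition}
Numbers $0\le\beta_Q\le\av h_Q$ have \emph{multiplicity $\mathsf m$ for $h$} if, for all $R$ and $t>0$,
\[
\sum_{Q\subset R:\ t<\av h_Q\le2t}\beta_Q|Q|\lesssim \mathsf m\,h(R).
\]
\end{definition}

Recall that a family of cubes is sparse if its members $Q$ have disjoint subsets of measure $\gtrsim|Q|$. If $\beta_Q\le \av h_Q$ vanishes off a sparse family, then $\sum_{Q\subset R}\beta_Q|Q|\lesssim\int_RM_Rh$, and $\beta$ has multiplicity $1$ by the weak type of $M_R$.

\begin{lemma}\label{l.mult}
The numbers $h_Q^{N,u}$ have multiplicity $N$.
\end{lemma}

\begin{proof}
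For any cube $P$ and $0<\vartheta<1$, passing to maximal cubes shows that
\begin{equation}\label{e.drop}
h\Big(\bigcup\{P'\subset P:\av h_{P'}<\vartheta\av h_P\}\Big)\le\vartheta h(P).
\end{equation}
Remove this set, with $\vartheta=\frac14$, from each cube $P$ making up $E_Q^{N,u}$. What is left, $\widetilde E_Q^{N,u}$, has at least three quarters of the $h$-measure. Moreover, for dyadic $Q'\subset Q$,
\begin{equation}\label{e.stay}
\av h_{Q'}>2^{\epsilon u+2}\av h_Q\quad\text{if $Q'$ meets $\widetilde E_Q^{N,u}$ and $\ell(Q')\le4^{-N}\ell(Q)$.}
\end{equation}
So the sets $\widetilde E_Q^{N,u}$ with $t<\av h_Q\le2t$ overlap at most $2N$ times.
\end{proof}

The next lemma sums over all $N$ in one interval of the tower at no cost.

\begin{lemma}\label{l.tower}
Let $\theta,s,\lambda>0$, and put $\lambda_N=\lambda N^\theta$ and $\beta_Q^N=h_Q^{N,\sqrt N}$. For every $i$,
\[
\sum_{N\in I_i}\frac1N\sum_{Q\subset R:\ \beta^N_Q\av h_Q>\lambda_N^2}\Big(\frac{\lambda_N}{\av h_Q}\Big)^s\beta_Q^N|Q|\lesssim_{\theta,s}h(R).
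\]
\end{lemma}

\begin{proof}
Each pair $(Q,N)$ in the sum satisfies $2^m\lambda_N<\av h_Q\le2^{m+1}\lambda_N$ for some $m\ge0$. Fix $m$. It suffices to prove that these pairs satisfy $\sum N^{-1}\beta_Q^N|Q|\lesssim(m+1)h(R)$.

For such a pair, $\beta_Q^N\ge2^{-2m-2}\av h_Q$. Remove from $\widetilde E_Q^{N,\sqrt N}$ the set in \eqref{e.drop} with $P=Q$ and $\vartheta=2^{-2m-4}$. The remainder $W(Q,N)$ has $h$-measure at least $\frac12\beta_Q^N|Q|$. We show that
\begin{equation}\label{e.overlap}
\sum_{(Q,N)}N^{-1}\one_{W(Q,N)}\lesssim m+1 .
\end{equation}
Suppose that $x\in W(Q,N)\cap W(Q',N')$ and $Q'\subset Q$. Then $\av h_{Q'}\ge2^{-2m-4}\av h_Q$, so
\begin{equation}\label{e.notsmall}
N'\ge2^{-(2m+5)/\theta}N .
\end{equation}
If also $\ell(Q')\le4^{-N}\ell(Q)$, then \eqref{e.stay} gives $N'\ge\Psi(N):=2^{(\epsilon\sqrt N+1)/\theta}N$.

A bounded number of iterations of $\Psi$ takes any $k\ge1$ beyond $2^k$. So $I_i$ is covered by boundedly many intervals $[k,\Psi(k))$, and we may restrict $N$ to one of them. Then $\ell(Q')>4^{-N}\ell(Q)$ for any two pairs as above. Among the pairs with $x\in W(Q,N)$, let $(Q_1,N_1)$ have the largest cube. For a given $N$ there are at most $2\min\{N,N_1\}$ such pairs. By \eqref{e.notsmall}, the left side of \eqref{e.overlap} is at most
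\[
\sum_{N\ge2^{-(2m+5)/\theta}N_1}\frac{2\min\{N,N_1\}}N\lesssim m+1 .\qedhere
\]
\end{proof}

\section{Reduction to a Positive Form}\label{s.red}

Normalize $C_T=1$. Condition \eqref{e.int} implies H\"ormander's condition in both variables. By a theorem of Grafakos \cite{Gra}, this together with the size condition and $L^2$-boundedness makes $T_\natural$ of weak type $(1,1)$. In the first two subsections we use only this weak type and \eqref{e.point}.

\subsection{Stopping Cubes}\label{s.stop}
The construction follows \cite{Lac,Ler}. Let $\chi$ be smooth and radially decreasing, equal to $1$ for $|z|\le\frac12$ and to $0$ for $|z|\ge1$. Let $T_j$ have kernel
\[
K_j(x,y)=K(x,y)\big(\chi(2^{-j}(x-y))-\chi(2^{1-j}(x-y))\big),
\]
and put $T_\flat f=\sup_{i\le k}|\sum_{j=i}^kT_jf|$. With $M$ the uncentered maximal function over cubes,
\begin{equation}\label{e.flat}
T_\flat f\le T_\natural f\le T_\flat f+CMf .
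\end{equation}

Fix a dyadic grid $\mathcal D$, with side lengths $2^j$, such that each compact set lies in one of its cubes. The cubes $3Q$, $Q\in\mathcal D$, form $3^d$ dyadic grids \cite{LN}. Let $f$ and $G\ge0$ be bounded and compactly supported, and put $F=|f|$. Fix $j_0$. For $S\in\mathcal D$, define $T_{\flat,S}$ like $T_\flat$, but with $j_0\le i\le k\le\log_2\ell(S)$. On $S$, the function $T_{\flat,S}f$ depends only on $f\one_{3S}$. By monotone convergence, to estimate $\int G\,T_\flat f$ it is enough to estimate
\[
\mathcal I=\int_{S_0}G\,T_{\flat,S_0}f
\]
uniformly in $j_0$ and $S_0\in\mathcal D$.

Given $S$, let $V$ be the set of points of $S$ where
\[
T_\flat(f\one_{3S})+M(F\one_{3S})>C_0\av F_{3S}\quad\text{or}\quad M(G\one_{3S})>C_0\av G_{3S}.
\]
Choose $C_0\ge1$ so that $|V|\le2^{-d-2}|S|$. The \emph{children} of $S$ are the maximal dyadic $L\subset S$ with $|L\cap V|>2^{-d-1}|L|$. They cover almost all of $V$, and satisfy $|L\cap V|\le\frac12|L|$ and $\sum|L|\le\frac12|S|$. Iterating from $S_0$ produces a sparse family $\mathcal S$.

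Let $\mathcal C(S)$ consist of the dyadic subcubes of $S$ contained in no child. If $Q$ is a child or belongs to $\mathcal C(S)$, it meets $S\setminus V$. Hence
\begin{equation}\label{e.corona}
\av F_{3Q}\le C_0\av F_{3S},\qquad \av G_{3Q}\le C_0\av G_{3S}.
\end{equation}
For $x$ in a child $L$ and $x'\in L\setminus V$,
\[
T_{\flat,S}f(x)\le T_{\flat,L}f(x)+C_0\av F_{3S}+\sum_{\ell(L)<2^j\le\ell(S)}|T_jf(x)-T_jf(x')|.
\]
Off the children, $T_{\flat,S}f\le C_0\av F_{3S}$ almost everywhere. Averaging in $x'$ and iterating, we get
\begin{equation}\label{e.stop}
\mathcal I\lesssim\mathcal A+\sum_{S\in\mathcal S}\mathcal R_S(f),\qquad
\mathcal A=\sum_{S\in\mathcal S}\av F_{3S}\av G_{3S}|S|,
\end{equation}
where, summing over the children $L$ of $S$,
\[
\mathcal R_S(h)=\sum_{L}\ \sum_{\ell(L)<2^j\le\ell(S)}\frac1{|L|}\int_L\int_LG(x)|T_jh(x)-T_jh(x')|\,dx'\,dx .
\]

\subsection{Decomposing the Remainder}\label{s.dec}
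Let $\E_j$ average over the cubes of $\mathcal D$ of side $2^j$. Then, strongly in $L^2$,
\[
T_j=\E_{j-1}T_j\E_{j-1}+\sum_NT_j^N,\qquad T_j^N=\E_{j-2N}T_j\E_{j-2N}-\E_{j-N}T_j\E_{j-N}.
\]
Whenever $Q$ and $j$ appear together, $\ell(Q)=2^j$. For $x\in Q$, the kernel $K_j^N(x,\cdot)$ of $T_j^N$ is supported in $3Q$, and by \eqref{e.point},
\begin{equation}\label{e.sup}
|K_j^N|\lesssim\omega_N|Q|^{-1}.
\end{equation}

Fix $S\in\mathcal S$, and normalize $\av F_{3S}=\av G_{3S}=1$. The function $\overline G=\sum_L\av G_L\one_L$ is bounded by a constant. For a fixed $N$ and $Q\in\mathcal C(S)$, let $\psi_Q$ be the restriction of $\E_{j-2N}(G+\overline G)$ to the children $L\subset Q$ with $\ell(L)>4^{-N}\ell(Q)$. The function $T_j^Nh$ is constant on dyadic cubes of side $4^{-N}\ell(Q)$, and $\E_{j-1}T_j\E_{j-1}h$ is constant on each child $L\subset Q$. Therefore
\begin{equation}\label{e.RS}
\mathcal R_S(h)\le\sum_N\sum_{Q\in\mathcal C(S)}\int\psi_Q|T_j^Nh|,\qquad
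\sum_{Q\in\mathcal C(S)}\|\psi_Q\|_1\lesssim N|S| .
\end{equation}

Put $C_1=3^dC_0$. If $Q\in\mathcal C(S)$ and $P\in\mathcal D$ meets $3Q$, then
\begin{equation}\label{e.big}
\av F_P,\ \av G_P\le C_1\qquad\text{provided }\ell(Q)\le\ell(P)\le\ell(S).
\end{equation}
Indeed, $P\subset3Q'$ for the ancestor $Q'$ of $Q$ of the same size as $P$, and \eqref{e.corona} applies to $Q'$. Define
\[
X_Q^{N,u}=\{y\in3Q:\E_{j-2N}F(y)>2^{\epsilon u+4}C_1\},\qquad X_Q^N=X_Q^{N,N},
\]
and define $Y_Q^{N,u}$ and $Y_Q^N$ in the same way from $G$. These sets have two properties:
\begin{equation}\label{e.XY}
\sum_{Q\in\mathcal C(S)}\one_{X_Q^{N,u}}\lesssim N,\qquad F(X_Q^{N,u})\le|3Q|\,F_{3Q}^{N,u},
\end{equation}
and likewise for $Y$ and $G$. For the first, \eqref{e.big} shows that a point of $X_Q^{N,u}$ lies in no $3Q'$ with $Q'\in\mathcal C(S)$ and $\ell(Q')\le4^{-N}\ell(Q)$. For the second, each cube of side $4^{-N}\ell(Q)$ making up $X_Q^{N,u}$ lies in a dyadic subcube of $3Q$ of three times its side. By \eqref{e.corona}, the average of $F$ there exceeds $2^{\epsilon u+4}\av F_{3Q}$.

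\subsection{Using the Integral Condition}
Now assume \eqref{e.int}, and take $\epsilon=\delta^2/(4d)$.

\begin{lemma}\label{l.schur}
We have $\int|K_j^N(x,y)|\,dy+\int|K_j^N(y,x)|\,dy\lesssim2^{-2\epsilon N}$ for all $x$.
\end{lemma}

\begin{proof}
By scaling, take $j=0$. From \eqref{e.point} and \eqref{e.int},
\[
\int|K_0(x,y)-K_0(x',y)|\,dy\lesssim|x-x'|^\delta,
\]
and the same holds for the transposed kernel. Let $r(x)=\int|K_0^N(x,y)|\,dy$. The two estimates together show that $r$ has integral $O(2^{-\delta N})$ on each unit dyadic cube. The first shows that $r$ oscillates by $O(2^{-\delta k})$ on each dyadic cube of side $2^{-k}$, for $0\le k\le N$. So $r\lesssim2^{-\delta k}+2^{dk-\delta N}$, and we take $k=\lfloor\delta N/(2d)\rfloor$. The other integral is symmetric.
\end{proof}

\begin{proposition}\label{p.dom}
With $Q$ running over the $3^d$ grids of tripled cubes,
\[
\mathcal I\lesssim\mathcal A+\sum_N\omega_N\sum_QF_Q^NG_Q^N|Q| .
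\]
\end{proposition}

\begin{proof}
Fix $S$ and normalize as above. A term of \eqref{e.RS} with $h=f$ is at most
\[
\iint\psi_Q(x)\,|K_j^N(x,y)|\,\E_{j-2N}F(y)\,dy\,dx .
\]
By Lemma~\ref{l.schur}, the region $y\notin X_Q^N$ contributes $O(2^{-\epsilon N}\|\psi_Q\|_1)$, and the region $y\in X_Q^N$, $x\notin Y_Q^N$ contributes $O(2^{-\epsilon N}F(X_Q^N))$. By \eqref{e.RS} and \eqref{e.XY}, these contributions sum to at most $C\sum_NN2^{-\epsilon N}|S|\lesssim|S|$. On $Y_Q^N$ we have $\psi_Q\lesssim\E_{j-2N}G$. So by \eqref{e.sup} and \eqref{e.XY}, the remaining region contributes $O(\omega_NF_{3Q}^NG_{3Q}^N|Q|)$. Undo the normalization and use \eqref{e.stop}, noting that the families $\mathcal C(S)$ are disjoint.
\end{proof}

\section{Testing Conditions for Positive Forms}\label{s.test}

Fix a dyadic grid and $w\in A_p$, and let $A=\|w\|_{A_p}$. Recall that
\[
\|w\|_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\one_Q)\lesssim A.
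\]
Let $a,b\ge1$ be any numbers with $\|w\|_{A_\infty}\lesssim a$ and $\|\sigma\|_{A_\infty}\lesssim b$. We may always take $a=A$ and $b=A^{1/(p-1)}$.

Write $F=\phi\sigma$ and $G=gw$, so that $\|\phi\|_{L^p(\sigma)}=\|f\|_{L^p(w)}$. Fix $1<r<\min\{p,p'\}$, and set
\[
\phi^*(Q)=\sup_{Q'\supset Q}\Big(\frac1{\sigma(Q')}\int_{Q'}\phi^r\sigma\Big)^{1/r},\qquad \widehat F_Q=2\av\sigma_Q\,\phi^*(Q).
\]
Define $g^*(Q)$ and $\widehat G_Q$ in the same way, using $w$. The sharp reverse H\"older inequality \cite{HP} states that $\av{\sigma^s}_Q^{1/s}\le2\av\sigma_Q$ for $1\le s\le1+c/b$. By H\"older's inequality,
\[
\av{F^{1+\varsigma}}_Q^{1/(1+\varsigma)}\le\av{\phi^r\sigma}_Q^{1/r}\av{\sigma^s}_Q^{1/(sr')},\qquad s=1+\frac{\varsigma r}{r-1-\varsigma}.
\]
The right side is at most $\widehat F_Q$ when $\varsigma$ is a small multiple of $1/b$. Thus $\av F_Q\le\widehat F_Q$, and
\begin{equation}\label{e.RH}
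\int_QM_QF\lesssim b\,\widehat F_Q|Q|,\qquad \frac{F(E)}{|Q|}\le\Big(\frac{|E|}{|Q|}\Big)^{c/b}\widehat F_Q\quad(E\subset Q).
\end{equation}
In particular $F_Q^{N,u}\le2^{-cu/b}\widehat F_Q$. The same holds for $G$, with $a$ in place of $b$.

\begin{definition}
Let $\tau_Q\ge0$ vanish whenever $\av F_Q\av G_Q=0$. The \emph{testing constant} $\mathfrak T(\tau)$ is the infimum of $\mathsf X^{1/p}\mathsf Z^{1/p'}$ over the $\mathsf X,\mathsf Z$ for which there are $\rho_Q\ge0$ satisfying, for all $R$ and all $\lambda,H>0$,
\begin{align}
\sum_{Q\subset R}\rho_Q&\le\mathsf X\,\widehat F_R|R|,\label{e.T1}\\
\sum_{Q\subset R:\ \widehat F_Q\widehat G_Q^{p'-1}\le H}(\tau_Q-\lambda\rho_Q)_+&\le\mathsf Z\,H\lambda^{1-p'}G(R).\label{e.T2}
\end{align}
The \emph{dual constant} $\mathfrak T^*(\tau)$ is defined by exchanging $(F,p)$ and $(G,p')$.
\end{definition}

\begin{proposition}\label{p.test}
We have
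\[
\sum_Q\tau_Q\lesssim A^{1/p}(\mathfrak T+\mathfrak T^*)\|\phi\|_{L^p(\sigma)}\|g\|_{L^{p'}(w)}.
\]
If $g\le\one_W$, then also $\sum_Q\tau_Q\lesssim A^{1/p}\,\mathfrak T^*\|\phi\|_{L^p(\sigma)}w(W)^{1/p'}$.
\end{proposition}

\begin{proof}
We use the parallel stopping cubes of Lacey, Sawyer, Shen and Uriarte-Tuero, as in \cite{Hyt2}. Ignore the cubes with $\phi^*(Q)g^*(Q)=0$. Define integers $k(Q)$ and $l(Q)$ by
\[
2^{k(Q)}<\phi^*(Q)\le2^{k(Q)+1},\qquad 2^{l(Q)}<g^*(Q)\le2^{l(Q)+1}.
\]
Let $\pi Q$ be the largest cube containing $Q$ with the same value of $k$, and $\pi'Q$ the largest with the same value of $l$. They exist because $\phi^*$ and $g^*$ tend to zero on large cubes. The distinct cubes $\pi Q$ with a given $k$ are disjoint, and the dyadic maximal function of $\phi^r$ with respect to $\sigma$ exceeds $2^{kr}$ on them. Summing over distinct cubes $R$, and arguing likewise for $g$,
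\begin{equation}\label{e.princ}
\sum_{R=\pi Q}2^{pk(R)}\sigma(R)\lesssim\|\phi\|_{L^p(\sigma)}^p,\qquad
\sum_{R=\pi'Q}2^{p'l(R)}w(R)\lesssim\|g\|^{p'}_{L^{p'}(w)}.
\end{equation}

Let $\mathcal Q$ be any family of cubes in which $\pi'Q$ determines $k(Q)$. For $t>0$ put $\lambda_Q=t2^{(p-1)k(Q)}$. Grouping by $\pi Q$ and using \eqref{e.T1},
\[
\sum_{Q\in\mathcal Q}\lambda_Q\rho_Q\lesssim t\,\mathsf X\sum_{R\in\pi\mathcal Q}2^{pk(R)}\sigma(R).
\]
The cubes of $\mathcal Q$ with $\pi'Q=R$ have common values $k$ and $l$, and satisfy
\[
\widehat F_Q\widehat G_Q^{p'-1}\lesssim A^{p'-1}2^{k+(p'-1)l}.
\]
Also $G(R)\lesssim2^lw(R)$. Since $(p-1)(p'-1)=1$, \eqref{e.T2} gives
\[
\sum_{Q\in\mathcal Q}(\tau_Q-\lambda_Q\rho_Q)_+\lesssim t^{1-p'}A^{p'-1}\mathsf Z\sum_{R\in\pi'\mathcal Q}2^{p'l(R)}w(R).
\]
Add the two estimates and optimize in $t$:
\begin{equation}\label{e.half}
\sum_{Q\in\mathcal Q}\tau_Q\lesssim A^{1/p}\,\mathfrak T\Big(\sum_{R\in\pi\mathcal Q}2^{pk(R)}\sigma(R)\Big)^{1/p}\Big(\sum_{R\in\pi'\mathcal Q}2^{p'l(R)}w(R)\Big)^{1/p'}.
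\end{equation}
By symmetry, this holds with $\mathfrak T^*$ in place of $\mathfrak T$ if instead $\pi Q$ determines $l(Q)$ in $\mathcal Q$.

If $\pi'Q\subset\pi Q$, then $k(Q)=k(\pi'Q)$. Otherwise $l(Q)=l(\pi Q)$. So \eqref{e.half} and \eqref{e.princ} prove the first assertion. For the second, apply the dual form of \eqref{e.half} to each family $\{Q:l(Q)=l\}$. Only $l<0$ occurs. By the weak type of the dyadic maximal function with respect to $w$, the last sum in \eqref{e.half} is at most $2^{(p'-r)l}w(W)$. Now sum over $l$.
\end{proof}

\section{Verification of the Testing Conditions}\label{s.verify}

In the next two lemmas, $\alpha$ is a sequence with
\begin{equation}\label{e.alpha}
0\le\alpha_Q\le\av F_Q,\qquad\sum_{Q\subset R}\alpha_Q|Q|\lesssim\mathsf X\,\widehat F_R|R| .
\end{equation}
By Lemma~\ref{l.carl} and \eqref{e.RH}, this holds with $\mathsf X=sb$ for $\alpha_Q=\sup_NF_Q^{N,N/s}$. It holds with $\mathsf X=b$ if $\alpha$ vanishes off a sparse family. Both lemmas have dual versions for $\mathfrak T^*$.

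\begin{lemma}\label{l.one}
Let $\tau_Q=\alpha_Q\beta_Q|Q|$ with $0\le\beta_Q\le\av G_Q$. Suppose that $\alpha_Q\le D_1\widehat F_Q$ and $\beta_Q\le D_2\widehat G_Q$, where $D_1,D_2\le1$.
\begin{enumerate}
\item If $\beta$ has multiplicity $\mathsf m$ for $G$, then $\mathfrak T(\tau)\lesssim\mathsf X^{1/p}\mathsf m^{1/p'}(D_1D_2)^c$.
\item If $\alpha$ has multiplicity $\mathsf m$ for $F$, then $\mathfrak T(\tau)\lesssim\mathsf X^{1/p}\mathsf m^{1/p'}D_2^c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\rho_Q=\alpha_Q|Q|$. Only cubes with $\beta_Q>\lambda$ contribute to \eqref{e.T2}. For $m\ge0$, consider those with $2^m\lambda<\av G_Q\le2^{m+1}\lambda$. They satisfy $\widehat G_Q\ge\max\{2^m,1/D_2\}\lambda$, and so
\[
\widehat F_Q\le H_m:=H\lambda^{1-p'}(2^{-m}D_2)^{(p'-1)/2}.
\]
In case (1), they contribute at most $D_1H_m\sum\beta_Q|Q|\lesssim D_1H_m\mathsf m\,G(R)$.

In case (2), note that they lie in $\{M_RG>2^m\lambda\}$. For $t=H_m/2,H_m/4,\dots$, apply the definition of multiplicity in the maximal ones among them with $t<\av F_Q\le2t$. This gives
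\[
\sum\alpha_Q|Q|\lesssim\mathsf m\,H_m|\{M_RG>2^m\lambda\}|.
\]
As $\beta_Q\le2^{m+1}\lambda$, the contribution is $O(\mathsf m\,H_mG(R))$. In both cases we finish by summing in $m$.
\end{proof}

\begin{lemma}\label{l.many}
If $\tau_Q=\alpha_Q|Q|\sum_Nc_NG_Q^{N,\sqrt N}$ with $c_N\ge0$, then
\[
\mathfrak T(\tau)\lesssim\mathsf X^{1/p}\Big(\sum_i\max_{N\in I_i}Nc_N^{p'}\Big)^{1/p'}.
\]
\end{lemma}

\begin{proof}
Write $q=p'$ and $\beta_Q^N=G_Q^{N,\sqrt N}$. Set
\[
\gamma_i=\sum_l2^{-|i-l|/2}\max_{N\in I_l}Nc_N^q,\qquad \mu_N=(\gamma_i/N)^{1/q}\quad(N\in I_i).
\]
Then $c_N\le\mu_N$ and $\mu_{2N}\le2^{-1/(2q)}\mu_N$. Given $\lambda$, let $\lambda_N=\lambda/\mu_N$. If $\beta_Q^N\av G_Q\le\lambda_N^2$, then
\[
\mu_N\beta_Q^N\le\min\Big\{\mu_N\av G_Q,\ \frac{\lambda^2}{\mu_N\av G_Q}\Big\}.
\]
The sum of these minima over $N$ is at most $C\lambda$. So with $\rho_Q=C\alpha_Q|Q|$, only the pairs with $\beta_Q^N\av G_Q>\lambda_N^2$ are left in \eqref{e.T2}. There $\alpha_Q\le H\av G_Q^{1-q}$, so they contribute at most
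\[
H\lambda^{1-q}\sum_i\gamma_i\sum_{N\in I_i}\frac1N\sum_{Q\subset R:\ \beta_Q^N\av G_Q>\lambda_N^2}\Big(\frac{\lambda_N}{\av G_Q}\Big)^{q-1}\beta_Q^N|Q| .
\]
On $I_i$, the number $\lambda_N$ is a constant multiple of $N^{1/q}$. Lemma~\ref{l.tower} therefore gives \eqref{e.T2} with $\mathsf Z\lesssim\sum_i\gamma_i$.
\end{proof}

We can now prove a mixed form of the main theorem.

\begin{theorem}\label{t.mixed}
Let $T\in\mathcal K(\omega,\delta)$ with $C_T=1$, let $A,a,b$ be as in \S\ref{s.test}, and put $n=\min\{a,b\}$. Then
\begin{align*}
\|T_\natural f\|_{L^{p,\infty}(w)}&\lesssim A^{1/p}a^{1/p'}\Gamma_p(n)\|f\|_{L^p(w)},\\
\|T_\natural f\|_{L^{p}(w)}&\lesssim A^{1/p}\big(a^{1/p'}\Gamma_p(n)+b^{1/p}\Gamma_{p'}(n)\big)\|f\|_{L^p(w)}.
\end{align*}
\end{theorem}

\begin{proof}
By Fatou's lemma we may take $f$ bounded and compactly supported. The weak and strong norms of $M$ on $L^p(w)$ are $O(A^{1/p})$ and $O((Ab)^{1/p})$, by \cite{Buc,HP}. By \eqref{e.flat} and duality, it remains to apply Proposition~\ref{p.test}, in each of the $3^d$ grids, to the terms of Proposition~\ref{p.dom}.

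The sparse form $\mathcal A$ has $\mathfrak T\lesssim b^{1/p}$ by Lemma~\ref{l.one}(1). The terms with $N\le n$, taken together, have $\mathfrak T\lesssim b^{1/p}\Gamma_{p'}(n)$ by Lemma~\ref{l.many} with $\alpha_Q=\sup_NF_Q^N$. For a single $N>n$, Lemmas~\ref{l.mult} and~\ref{l.one}(1) give $\mathfrak T\lesssim b^{1/p}\omega_NN^{1/p'}2^{-cN/n}$, and
\[
\sum_{N>n}\omega_NN^{1/p'}2^{-cN/n}\lesssim\omega_{\lfloor n\rfloor}n^{1/p'}\lesssim\Gamma_{p'}(n).
\]
The forms are symmetric in $F$ and $G$, so the dual constants add up to $O(a^{1/p'}\Gamma_p(n))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Take $a=A$ and $b=A^{1/(p-1)}$. We get \eqref{e.weak}, and the strong type bound $a\Gamma_p(n)+b\Gamma_{p'}(n)$. If $p>2$, then $n=b$. Since $\omega_k\le\Gamma_p(n)k^{-1/p}$ for $k\le n$, we have $\Gamma_{p'}(n)\lesssim n^{1/p'-1/p}\Gamma_p(n)$. Hence $b\Gamma_{p'}(n)\lesssim A^{2/p}\Gamma_p(n)\le a\Gamma_p(n)$. The case $p<2$ is symmetric, and for $p=2$ the two terms are equal.
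\end{proof}

\section{The Examples}\label{s.ex}

Throughout this section $d\ge2$, $0<\delta<1$, $q=p'$, $B=A^{1/(p-1)}$, $n=\min\{A,B\}$ and $Q_0=[0,1)^d$.

\begin{proposition}\label{p.ex}
For every $1<p<\infty$ and $A\ge1$, there are $T=T_\Omega\in\mathcal K(\omega,\delta)$ with $C_T\lesssim1$ and a weight with $\|w\|_{A_p}\lesssim A$ such that
\[
\|T(\sigma\one_{Q_0})\|_{L^p(w)}\gtrsim B\,\Gamma_q(n)\,\sigma(Q_0)^{1/p}.
\]
\end{proposition}

This implies Theorem~\ref{t.sharp}. It shows directly that \eqref{e.strong} is attained for $p\le2$. By duality, the transpose of $T$ has norm $\gtrsim B\Gamma_q(n)$ from $L^q(\sigma)$ to $L^{q,\infty}(\sigma)$, while $\|\sigma\|_{A_q}\lesssim B$. So \eqref{e.weak} is attained for every exponent, and hence so is \eqref{e.strong} for exponents at least $2$.

\subsection{The Parameters}
Let $k_*=\mathsf t_{l_*}$ be a large constant. Multiplying $A$ by a constant, we may assume $n\ge k_*$. We choose integers $k_*\le k_1<\dots<k_L\le n$ with $k_{i+1}\ge2^{k_i}$, so that the numbers $o_i=\omega_{k_i}$ and $x_i=(o_i/o_1)^{q-1}$ satisfy
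\begin{gather}
\sum_ik_io_i^q\gtrsim\Gamma_q(n)^q,\label{e.P1}\\
o_{i+1}\le2^{-(d+p)k_i}o_i,\qquad 2^{k_{i+1}}o_{i+1}\ge2^{k_i+1}o_i,\qquad x_i\ge2^{-\delta k_i/2}.\label{e.P2}
\end{gather}
In the construction, only the constant in \eqref{e.P1} depends on $k_*$.

Write $\Gamma^q=\Gamma_q(n)^q=\sum_l\gamma_l$, where $\gamma_l$ is the maximum over $I_l$. If the indices $l<l_*$ carry a quarter of this sum, then $\Gamma$ is bounded in terms of $k_*$, and we take $L=1$ and $k_1=k_*$. Otherwise, discard these indices and those with $\gamma_l<2^{-l-2}\Gamma^q$. Of the rest, keep the residue class modulo $3$ with the largest sum, which is at least $\Gamma^q/12$. Let the $k_i$ be points at which the kept maxima are attained. As $\mathsf t_l\ge2^l$,
\[
\frac{\Gamma^q}{4k_i}\le k_io_i^q\le\Gamma^q,\qquad k_{i+1}\ge2^{2^{k_i}}.
\]
Thus $(o_{i+1}/o_i)^q\le4k_i^2/k_{i+1}$ and $o_i\ge1/(8k_i^2)$. This gives \eqref{e.P2} for large $k_*$.

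Note that $x_1=1$ and $x_{i+1}\le2^{-k_i}x_i$. Put
\[
\xi=\sum_ix_i^p\in[1,2],\qquad\Lambda=\sum_ik_ix_i^p=o_1^{-q}\sum_ik_io_i^q\le2B,\qquad m=\lceil B/\Lambda\rceil .
\]
Finally, let $M_i=2^{\lceil(1-\delta)k_i/d\rceil}$ and $\rho_i=2^{-k_i}$. Let $\rho_i'=(2o_{i+1}/o_i)^{1/d}$ for $i<L$, and $\rho_L'=\rho_L$. Then $\rho_i'\le\rho_i$. Since $o_L\ge2^{-k_L}$, we also have $\sum_i\log(1/\rho_i')\lesssim k_L\le A$.

\subsection{The Weight}
We build a finite tree of \emph{marked} cubes. Each carries numbers $s_Q>0$ and $t_Q=s_Q^{1-p}$. Each is either terminal, or has a \emph{type} in $\{1,\dots,L\}$ and a \emph{round} in $\{1,\dots,m\}$. The root $Q_0$ has type $1$, round $1$ and $s_{Q_0}=1$. Off $Q_0$ we set $w=1$.

A cube $Q$ of type $i$ is cut into $M_i^d$ equal \emph{cells}, colored as a checkerboard. For a cell $C$, let $C_r$ be the concentric cube of side $r\ell(C)$, and define $r=r(x)$ on $C$ by $x\in\partial C_r$. Each cell contains one new marked cube, its \emph{core} $Q'$.
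\begin{itemize}
\item In a black cell, $Q'=C_{\rho_i}$ and $s_{Q'}=2\xi^{-1}\rho_i^{-d}s_Q$. On $C\setminus Q'$ we set
\[
\sigma=s_Q\max\{k_i,r^{-d}\}.
\]
The core has type $1$ in the next round. After round $m$ it is instead terminal, with $\sigma=Bs_{Q'}$ on it.
\item In a white cell, $Q'=C_{\rho_i'}$ and $t_{Q'}=2(\rho_i')^{-d}t_Q$. On $C\setminus Q'$ we set
\[
w=t_Q\max\{k_i^{1-p},A^{-1}r^{-d}\}.
\]
The core has type $i+1$ in the same round. If $i=L$ it is instead terminal, with $w=t_{Q'}$ on it.
\end{itemize}

\begin{lemma}
Every marked cube satisfies $\av\sigma_Q\lesssim Bs_Q$ and $\av w_Q\lesssim t_Q$. Every black core satisfies $\av\sigma_Q\ge Bs_Q$. Moreover, $\|w\|_{A_p}\lesssim A$.
\end{lemma}

\begin{proof}
Let $U$ have type $1$. The cubes $Q\subset U$ of type $i$ in the same round satisfy
\[
s_Q=x_is_U,\qquad\sum t_Q|Q|=t_U|U|,\qquad\sum s_Q|Q|=x_i^ps_U|U| .
\]
By the choice of $\xi$, the black cores $Q'$ produced inside $U$ in this round therefore satisfy
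\begin{equation}\label{e.cons}
\sum s_{Q'}|Q'|=s_U|U| .
\end{equation}
A cube $Q$ of type $i$ has $\sigma$-measure $O(k_is_Q|Q|)$ outside its cores, and $\sigma\le s_Q$ on its terminal white cores. So each round inside $U$ contributes $O(\Lambda s_U|U|)$ to $\sigma(U)$, while the terminal black cores contribute exactly $Bs_U|U|$. As $m\Lambda\le3B$, we get $Bs_U\le\av\sigma_U\lesssim Bs_U$. For $Q$ of type $i$ it follows that
\[
\av\sigma_Q\lesssim\sum_{l\ge i}(x_l/x_i)^p(k_l+B)s_Q\lesssim Bs_Q.
\]

Next, the $w$-measure of such a $Q$ outside its cores is at most
\[
C\big(k_i^{1-p}+A^{-1}\log(1/\rho_i')\big)t_Q|Q|,
\]
and these coefficients have a bounded sum over $i$. The sum of $t_{Q'}|Q'|$ equals $t_Q|Q|$ over the white cores, and is at most $\rho_it_Q|Q|$ over the black ones. As $\sum\rho_i\le\frac12$, backward induction on the round gives $\av w_Q\lesssim t_Q$.

For the $A_p$ bound, say that a cube $J$ has \emph{level $s$} if $\av\sigma_J\lesssim Bs$ and $\av w_J\lesssim s^{1-p}$. We must show that every cube has a level. In a cell $C$ of $Q$, off the core, put $s(x)=s_Qr^{-d}$ if $C$ is black and $s(x)=s_Qr^{d(q-1)}$ if $C$ is white. Put $s(x)=1$ off $Q_0$. Then $s(x)\le\sigma(x)\le Bs(x)$, and $s(x)\simeq s_Q$ on $3Q\setminus Q$ for every marked $Q$.

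A cube $C_r$ containing the core has as a level the value of $s(x)$ on $\partial C_r$. Indeed, in a black cell $\sigma(C_r)\le\sigma(C)\lesssim Bs_Q|C|$, and the bound for $w$ follows from the monotonicity of $s(x)$ and the bound on the core. In a white cell the two weights exchange roles.

Now let $J$ be any cube, and let $Q$ be a smallest marked cube that meets $J$ and has $\ell(Q)\ge\ell(J)$. If there is none, $J$ has level $1$. Otherwise $J\subset3Q$. Then $J$ has level $s_Q$ if $Q$ is terminal, or if $\ell(J)$ is at least an eighth of the side of a cell of $Q$, or if $J$ lies in no single cell. In the remaining case $J$ lies in a cell $C$, and by minimality is not inside its core. Let $C_r$ be the smallest concentric cube containing $J$. If $\ell(J)\ge\ell(C_r)/8$, then $J$ has the level of $C_r$. If not, $r(x)\ge3r/4$ on $J$, and by minimality $J$ misses the core. So $s(x)$ is comparable to a constant on $J$, which is then a level.
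\end{proof}

\subsection{The Kernel}
Let $\Theta_i=\{z/|z|:z\in\mathbb Z^d,\ 0<|z|_\infty\le M_i\}$, and on the sphere put
\[
\Phi_i(\theta)=o_i\Big(1-\frac{2^{k_i}}{4d}\operatorname{dist}(\theta,\Theta_i)\Big)_+ .
\]
The support of $\Phi_i$ has measure $O(M_i^d2^{-(d-1)k_i})=O(2^{-\delta k_i})$. So its mean $\overline\Phi_i$ is $O(o_i2^{-\delta k_i})$. Let $\Omega_i=\Phi_i-\overline\Phi_i$ and $\Omega=\sum_i\Omega_i$.

For a relative displacement $h$, the quantities in the smoothness conditions \eqref{e.point} and \eqref{e.int} are controlled by
\[
\sum_io_i\min\{1,2^{k_i}h\}\qquad\text{and}\qquad\sum_i2^{-\delta k_i}\min\{1,2^{k_i}h\}.
\]
The second sum is $O(h^\delta)$. Each term of the first is at most $\omega(h)$. By \eqref{e.P2}, its terms increase geometrically while $2^{k_i}h\le1$ and decrease geometrically afterwards, so the sum is $O(\omega(h))$. Since $\Omega$ is bounded with mean zero, $T_\Omega$ is bounded on $L^2$. Thus $T_\Omega\in\mathcal K(\omega,\delta)$ with $C_T\lesssim1$.

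\subsection{The Lower Bound}
Let $f=\sigma\one_{Q_0}$. For $U$ of type $1$, let $W_U$ be the union of the terminal white cores produced inside $U$ in the round of $U$. The sets $W_U$ are disjoint, $w$ is constant on each, and $w(W_U)=t_U|U|$. We claim that, for $1\le l\le L$,
\begin{equation}\label{e.claim}
\frac1{|W_U|}\int_{W_U}T_{\Omega_l}f\ge(ck_l-C)\,o_lx_lBs_U .
\end{equation}

For $x\in W_U$, let $U=Q_1\supset\dots\supset Q_{L+1}$ be the marked cubes in $U$ containing $x$. For a cube $J\ni x$, put $\Delta_J=\log(2\ell(J)/\operatorname{dist}(x,\partial J))$. In each $Q_i$ with $i\le L$, the set $W_U$ is equally distributed among the white cores, and $W_U$ contains $Q_{L+1}$. So each $\Delta_{Q_i}$ has bounded mean over $W_U$. If $Q$ has type $i$ and $x$ lies in its core $Q'$, then
\begin{equation}\label{e.size}
\int_{Q\setminus Q'}\frac{\sigma(y)\,dy}{|x-y|^d}\lesssim B\,(k_is_Q+\Delta_{Q'}s_{Q'}).
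\end{equation}
Indeed, the cell of $x$ contributes $O(B(s_Q+\Delta_{Q'}s_{Q'}))$, as $\sigma(y)\le Bs(y)$. The cell at lattice position $z\ne0$ relative to it contributes $O(Bs_Q|z|^{-d})$. We now split $T_{\Omega_l}f(x)$ into three parts.

\emph{The contribution of $\Phi_l$ from outside $Q_{l+1}$.} If $y$ lies in a black core of $Q_l$, the direction of $x-y$ is within $2\sqrt d\,2^{-k_l}$ of $\Theta_l$, so $\Phi_l\ge o_l/2$ there. The core of a black cell $C$ has $\sigma$-measure at least $Bs_{Q_l}|C|$. As $\Phi_l\ge0$, this part is at least $co_lBs_{Q_l}\log M_l\ge c'k_lo_lx_lBs_U$.

\emph{The contribution of $\overline\Phi_l$ from outside $Q_{l+1}$.} A marked cube $Q\supsetneq U$ of type $i(Q)$ has $\Delta_Q\lesssim k_{i(Q)}$, since $x$ is in one of its cores. Also,
\[
\sum_{Q\supsetneq U}k_{i(Q)}s_Q\le2s_U.
\]
To see this, suppose that $U$ is a core of a cube of type $i$, inside the type $1$ cube $U'$ of the preceding round. That round contributes at most $2k_is_{U'}\le2^{dk_i}x_is_{U'}\le s_U$. In particular $s_{U'}\le s_U/2$, and we iterate. Summing \eqref{e.size}, we find that $\int_{Q_0\setminus Q_{l+1}}|x-y|^{-d}\sigma(y)\,dy$ has mean $O(k_lBs_U)$ over $W_U$. By \eqref{e.P2}, multiplying by $\overline\Phi_l$ gives $O(o_lx_lBs_U)$.

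\emph{The contribution of $\Omega_l$ from $Q_{l+1}$.} As $\Omega_l$ has mean zero, $|T_{\Omega_l}\one_J(x)|\lesssim o_l\Delta_J$ for every cube $J\ni x$. So $Q_{L+1}$ contributes $O(o_l\Delta_{Q_{L+1}}s_{Q_{L+1}})$. For $l<i\le L$, group the cells of $Q_i$ into cubes of $2^d$ cells, and let $\Pi$ be the one containing $x$. All these cubes have the same $\sigma$-measure, and the kernel has gradient $O(o_l2^{k_l}|z|^{-d-1})$. So on $Q_i\setminus\Pi$ we may replace $\sigma$ by the constant $\av\sigma_{Q_i}$, with an error $O(o_l2^{k_l}Bs_{Q_i})$. On $\Pi\setminus Q_{i+1}$ we argue as for \eqref{e.size}. This gives
\[
|T_{\Omega_l}(\sigma\one_{Q_i\setminus Q_{i+1}})(x)|\lesssim o_lB\big((2^{k_l}+\Delta_{Q_i})s_{Q_i}+\Delta_{Q_{i+1}}s_{Q_{i+1}}\big).
\]
We have $s_{Q_{L+1}}\le s_{Q_L}$ and $2^{k_l}\sum_{l<i\le L}x_i\le2x_l$. So this part also has mean $O(o_lx_lBs_U)$, and \eqref{e.claim} follows.

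Fix $k_*$ with $ck_*\ge2C$, and sum \eqref{e.claim} over $l$. Since $\sum_lk_lo_lx_l=o_1\Lambda$, Jensen's inequality gives
\[
\int_{W_U}|T_\Omega f|^pw\gtrsim t_U|U|\,(Bs_Uo_1\Lambda)^p=s_U|U|\,(Bo_1\Lambda)^p .
\]
By \eqref{e.cons}, $\sum s_U|U|=1$ in each of the $m\ge B/\Lambda$ rounds. Therefore
\[
\|T_\Omega f\|_{L^p(w)}^p\gtrsim B^{p+1}o_1^p\Lambda^{p-1}=B^{p+1}\Big(\sum_ik_io_i^q\Big)^{p-1}.
\]
Together with \eqref{e.P1} and $\sigma(Q_0)\lesssim B$, this proves Proposition~\ref{p.ex}.

\section{Variations: Kernels Without Integral Smoothness}\label{s.var}

\subsection{Dini Perturbations}\label{s.dini}
Suppose that $T$ is bounded on $L^2$ and has kernel $K'+K''$. Let $K'$ satisfy \eqref{e.point} and \eqref{e.int}, and let $K''$ satisfy only \eqref{e.point}, with a modulus $\omega''$ such that $\sum_k\omega''_k<\infty$. Then Theorems~\ref{t.main} and~\ref{t.mixed} remain true, with constants depending also on $K''$. Indeed, H\"ormander's condition still holds, and by \eqref{e.corona}, $K''$ contributes at most $C\sum_k\omega_k''\av F_{3S}G(S)$ to $\mathcal R_S(f)$. The case $K'=0$ recovers the bounds for Dini kernels from \cite{Lac,HRT}.

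\subsection{A Positive Form for Rough Homogeneous Kernels}
Let $T=T_\Omega$ satisfy \eqref{e.point} with $C_T=1$. By Lai's theorem \cite{Lai}, $T_\natural$ is of weak type $(1,1)$, with norm $O(1)$ since $|\Omega|\le1$. So \S\ref{s.stop} and \S\ref{s.dec} apply.

In place of Lemma~\ref{l.schur} we use Seeger's estimate \cite[\S2]{See}; see also \cite{CCDO}. It holds for $T$ and its transpose, with some $\gamma=\gamma(d)\in(0,1)$. \emph{Let $t\ge1$ be an integer, and let the functions $h_L$ have mean zero and be supported on disjoint dyadic cubes $L$, with $\|h_L\|_1\le\lambda|L|$. Then}
\begin{equation}\label{e.seeger}
\sum_LT_{t+\log_2\ell(L)}h_L=v_1+v_2,\qquad \lambda\|v_1\|_1+\|v_2\|_2^2\lesssim2^{-\gamma t}\lambda\sum_L\|h_L\|_1 .
\end{equation}

We need a consequence at one scale. If $1\le t\le N$ and $\E_{j-t}|h|\le\lambda$, then
\begin{equation}\label{e.single}
\|T_j^Nh\|_2^2\lesssim2^{-\gamma t}\lambda\|h\|_1,
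\end{equation}
and likewise for the transpose. To prove it, take $j=0$ and write
\begin{multline*}
T_0^Nh=\E_{-2N}T_0(\E_{-2N}-\E_{-t})h-\E_{-N}T_0(\E_{-N}-\E_{-t})h\\
+(\E_{-2N}-\E_{-N})T_0\E_{-t}h .
\end{multline*}
In the first two terms, the output $v$ of $T_0$ is of the form \eqref{e.seeger} and satisfies $|v|\lesssim\lambda$. Hence $\|v\|_2^2\lesssim\lambda\|v_1\|_1+\|v\|_2\|v_2\|_2$, as required. In polar coordinates, the multiplier of $T_0$ is bounded by $C\int_{S^{d-1}}(1+|\theta\cdot\zeta|)^{-2}\,d\theta\lesssim|\zeta|^{-1}$. So by Poincar\'e's inequality, the third term has norm $O(2^{-N}\|\E_{-t}h\|_2)$, which also suffices.

From now on $\epsilon=\gamma/5$, and sums over $u$ run over powers of two. For $S\in\mathcal S$ let $W_S^N=\bigcup_{Q\in\mathcal C(S)}Y_Q^N$. This is a subset of $3S$ of measure at most $2^{-\epsilon N}|3S|$. For $0<\eta\le\frac12$ define
\begin{gather}
\mathcal B_\eta(F,G)=\sum_N\omega_N\Big(N^\eta\sum_{S\in\mathcal S}\av F_{3S}\,G(W_S^N)+\sum_Q\nu_Q^N|Q|\Big),\label{e.B}\\
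\nu_Q^N=\min\Big\{F_Q^{N,N^\eta}G_Q^N,\ \sum_{N^\eta\le u\le N}F_Q^{N,u}\min\{G_Q^u,G_Q^N\}\Big\},\label{e.nu}
\end{gather}
where $Q$ runs over the tripled cubes. The form $\mathcal B_\eta(G,F)$ is defined with the roles of $F$ and $G$ exchanged.

\begin{proposition}\label{p.rough}
For $0<\eta,\eta'\le\frac12$ we have $\mathcal I\lesssim_{\eta,\eta'}\mathcal A+\mathcal B_\eta(F,G)+\mathcal B_{\eta'}(G,F)$.
\end{proposition}

\begin{proof}
Fix $S$ and normalize as in \S\ref{s.dec}. Let $P$ run over the maximal dyadic cubes in $3S$ with $\ell(P)\le\ell(S)$ and $\av F_P>C_1$. Write $f\one_{3S}=f_0+f_1$, where $f_1=\sum_P(f-\av f_P)\one_P$. By \eqref{e.big} each $P$ is smaller than $S$, so $\av F_P\lesssim1$ and $|f_0|\lesssim\one_{3S}$.

Choosing signs, we can write the term $(L,j)$ of $\mathcal R_S(f_0)$ as $\int h_{L,j}T_jf_0$. Here $h_{L,j}$ is supported on $L$, has mean zero, and satisfies $\|h_{L,j}\|_1\le2G(L)\lesssim|L|$. By \eqref{e.seeger} for the transpose, the terms with $2^j=2^t\ell(L)$ add up to $O(2^{-\gamma t/2}|S|)$. Thus $\mathcal R_S(f_0)\lesssim|S|$.

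For $f_1$ we use \eqref{e.RS}. Fix $N$ and $Q\in\mathcal C(S)$, and omit $Q$ from the notation for the sets $X$ and $Y$. The corresponding term equals $\langle T_j^Nf_Q,g_Q\rangle$, where $f_Q=\one_{3Q}\E_{j-2N}f_1$ and $|g_Q|=\psi_Q$. We have
\[
|f_Q|\le\E_{j-2N}F+C,\qquad |g_Q|\le\E_{j-2N}G+C.
\]
By \eqref{e.big}, only cubes $P$ with $4^{-N}\ell(Q)<\ell(P)<\ell(Q)$ contribute to $f_Q$. So $m_Q=\|f_Q\|_1+\|g_Q\|_1$ satisfies $m_Q\lesssim|Q|$ and $\sum_Qm_Q\lesssim N|S|$.

Let $f'$ and $g'$ be restrictions of $f_Q$ and $g_Q$ to any sets, and let $u\le N$ be a power of two. If $f'=0$ on $X^{N,2u}$ and $g'=0$ on $Y^u$, then $|f'|\lesssim2^{2\epsilon u}$ and $\E_{j-u}|g'|\lesssim2^{\epsilon u}$. By Cauchy--Schwarz and \eqref{e.single} for the transpose,
\begin{equation}\label{e.negl}
|\langle T_j^Nf',g'\rangle|\lesssim2^{(3\epsilon-\gamma)u/2}m_Q=2^{-\epsilon u}m_Q .
\end{equation}
The same holds with the roles of the two functions exchanged. Errors of this size with $u\ge N^{\min\{\eta,\eta'\}}$ sum over $u$, $Q$ and $N$ to $O(|S|)$, and we call them negligible.

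The pairing of $f_Q$ off $X^N$ with $g_Q$ off $Y^N$ is negligible. Consider next the pairing of $f_Q$ with $g_Q\one_{Y^N}$. Let $u_0$ be the least power of two with $u_0\ge N^\eta$. For the part of $f_Q$ off $X^{N,u_0}$, \eqref{e.negl} lets us restrict $g_Q$ further to $Y^{u_0}$. Then \eqref{e.sup} gives the bound $C\omega_NG(Y^N\cap Y^{u_0})$. By \eqref{e.XY}, the sum of these bounds over $Q$ is $O(\omega_Nu_0G(W_S^N))$.

The part of $f_Q$ on $X^{N,u_0}$ can be estimated in two ways. Using \eqref{e.sup} and \eqref{e.XY} directly gives the first entry in \eqref{e.nu}, for the cube $3Q$. Alternatively, split $X^{N,u_0}$ into $X^{N}$ and the sets $X^{N,u}\setminus X^{N,2u}$ with $u_0\le u<N$. For each of the latter, \eqref{e.negl} lets us restrict $g_Q$ further to $Y^u$ before using \eqref{e.sup}. This gives the second entry.

There remains the pairing of $f_Q\one_{X^N}$ with $g_Q$ off $Y^N$. The symmetric argument, with $\eta'$, produces $\mathcal B_{\eta'}(G,F)$.
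\end{proof}

\subsection{Proof of Theorem~\ref{t.rough}}
Take $a=A$ and $b=A^{1/(p-1)}$. We argue as for Theorem~\ref{t.mixed}, using Proposition~\ref{p.rough}. Only the testing constants of the forms $\mathcal B$ remain to be estimated. By Lemma~\ref{l.one}(1) and \eqref{e.RH}, the sum over $S$ in \eqref{e.B} has
\begin{equation}\label{e.sp}
\mathfrak T\lesssim b^{1/p}2^{-cN/a},\qquad\mathfrak T^*\lesssim a^{1/p'}2^{-cN/a}.
\end{equation}

\begin{proof}[Proof of the weak type estimate]
Let $\Gamma=\Gamma_p(\infty)$ and $\eta=\eta'=\frac12$. We show that the dual constants add up to $O(a^{1/p'}\Gamma)$. As $p<2$ and $\omega_N\le\Gamma N^{-1/p}$, we have $\sum_N\omega_N\sqrt N\lesssim\Gamma$. This takes care of the sums over $S$ in both forms.

In $\mathcal B_\eta(F,G)$ we use the first entry of \eqref{e.nu}. The dual version of Lemma~\ref{l.many}, with $\alpha_Q=\sup_NG_Q^N$, gives $\mathfrak T^*\lesssim a^{1/p'}\Gamma$.

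In $\mathcal B_{\eta'}(G,F)$ we use the second entry, and fix the ratio $s=N/u$, a power of two. The terms with this ratio are bounded by
\[
\tau_Q=|Q|\Big(\sup_NG_Q^{N,N/s}\Big)\sum_{u\ge s}\omega_{su}F_Q^{u,\sqrt u}.
\]
If $s\le u\in I_i$, then $su\in I_i\cup I_{i+1}$. So the dual version of Lemma~\ref{l.many} gives $\mathfrak T^*(\tau)\lesssim(sa)^{1/p'}s^{-1/p}\Gamma$. This is summable over $s$ because $p<2$.
\end{proof}

\begin{proof}[Proof of the strong type estimate]
Take $\omega\equiv1$, $\eta=\frac12\min\{1,\frac1{p-1}\}$ and $\eta'=\frac12\min\{1,p-1\}$. The claim is symmetric under the exchange of $(F,p,b)$ and $(G,p',a)$. So it suffices to show that the constants $\mathfrak T+\mathfrak T^*$ of the terms of $\mathcal B_\eta(F,G)$ add up to $O\big((a^{1/p'}+b^{1/p})\sqrt n\big)$. For the sums over $S$ this follows from \eqref{e.sp}, since $\sum_NN^\eta2^{-cN/a}\lesssim a^\eta=\sqrt n$.

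For the rest we use the second entry of \eqref{e.nu}. Fix $N$ and $u$. By Lemma~\ref{l.mult}, the factor $F_Q^{N,u}$ has multiplicity $N$, and the factor $\min\{G_Q^u,G_Q^N\}$ has multiplicity $u$. The first satisfies \eqref{e.alpha} with $\mathsf X=bN/u$, and the second satisfies the dual condition with $\mathsf X=a$. Lemma~\ref{l.one} and its dual version yield
\begin{align*}
\mathfrak T&\lesssim(bN/u)^{1/p}u^{1/p'}2^{-cu/b-cN/a},\\
\mathfrak T^*&\lesssim a^{1/p'}\min\big\{N^{1/p}2^{-cN/a},\ u^{1/p}2^{-cu/b}\big\}.
\end{align*}
We sum these over $N^\eta\le u\le N$, and then over $N$.

If $p<2$, then $n=a$ and $\eta=\frac12$. The constants $\mathfrak T$ add up to $O(b^{1/p}\sqrt a)$. By the first entry of the minimum, the constants $\mathfrak T^*$ add up to $O(a\log(2a))$. This is $O(b^{1/p}\sqrt a)$, because $p(p-1)<2$.

If $p>2$, then $n=b$. The constants $\mathfrak T$ add up to $O(a^{1/p}b^{1/p'})$, which is $O(a^{1/p'}\sqrt b)$. For $\mathfrak T^*$, use the second entry of the minimum when $N\le a^2$ and the first when $N>a^2$. The total is $O(a^{1/p'}b^{1/p}\log(2a))$, which is again $O(a^{1/p'}\sqrt b)$.
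\end{proof}

The gap between this estimate and Theorem~\ref{t.sharp} comes from the terms of \eqref{e.nu} with $u$ much smaller than $N$. Condition \eqref{e.int} removes them. Whether Theorem~\ref{t.main} holds for all homogeneous kernels without \eqref{e.int} remains open.

\end{document}
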